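\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Out}{\operatorname{Out}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\GammaL}{\Gamma\mathrm{L}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Or}{\mathrm{O}}
\newcommand{\Sy}{\mathrm{S}}
\newcommand{\F}{\mathbb{F}}

\begin{document}

\title[The normalizer bound for primitive groups]{A short proof of the
normalizer bound for primitive permutation groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a primitive normal subgroup of a permutation group $A$ of
degree $n$. Guralnick, Mar\'oti and Pyber proved that $|A/G|<n$ apart
from eleven affine cases, and that $|A/G|<n^{1/2}\log n$ for
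$n\ge 2^{14000}$ unless $A/G$ is a section of $\GammaL_1(n)$. We give a
short proof of both statements, with the same exceptions and the same
threshold, and without machine computation. It rests on one inequality
for subgroups of wreath products and on a dimension count for primitive
linear groups.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Permutation groups}

A theorem of Aschbacher and Guralnick \cite{AG} bounds the order of an
abelian quotient of a primitive permutation group by the degree.
Guralnick, Mar\'oti and Pyber \cite{GMP} found that almost the same bound
holds for any quotient whose kernel is primitive. We give a short proof
of their theorem. All groups are finite, logarithms are binary, and
$\Omega^{\pm}_{2a}(2)$ is the subgroup of index $2$ in
$\Or^{\pm}_{2a}(2)$ that is written $\mathrm{SO}^{\pm}_{2a}(2)$ in
\cite{GMP}.

\begin{theorem}[{\cite[Theorem 1.1]{GMP}}]\label{main}
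Let $G\lhd A\le\Sy_n$, where $n\ge2$ and $G$ is primitive.
\begin{enumerate}
\item If $|A/G|\ge n$, then $G$ is affine and $(n,A/G)$ is one of the
eleven pairs
\begin{gather*}
(3^4,\Or_4^-(2)),\quad (5^4,\Sp_4(2)),\quad (5^8,\Sp_6(2)),\\
(3^8,\Or_6^{\pm}(2)),\quad (3^8,\Omega_6^{\pm}(2)),\quad
(3^{16},\Or_8^{\pm}(2)),\quad (3^{16},\Omega_8^{\pm}(2)).
\end{gather*}
\item If $n\ge2^{14000}$, then $|A/G|<n^{1/2}\log n$, unless $n$ is a
prime power and $A/G$ is a section of $\GammaL_1(n)$.
\end{enumerate}
\end{theorem}

The proof in \cite{GMP}, the only one known to us, estimates the abelian
and the nonabelian composition factors of $A/G$ separately. It uses
bounds of P\'alfy--Wolf type and generator bounds for induced modules,
goes through the small fields and dimensions one by one, and relies on
GAP in several places. We keep its division into nonaffine groups,
imprimitive linear groups and primitive linear groups. The estimates are
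replaced by two observations.

The first observation treats all composition factors at once. As in
\cite{GMP}, let $c(Y)$ be the product of the orders of the central factors
in a chief series of a group $Y$. Let $\omega(p,a)$ be the least number of
chains that partition $\{0,\dots,p-1\}^a$, ordered coordinatewise. For
$t\ge2$ let $w(t)$ be the minimum of $t\,\omega(p,a)/p^a$ over the prime
powers $p^a>1$ dividing $t$.

\begin{theorem}\label{wreath}
Let $G\lhd A\le X\wr\Sy_t$, where $t\ge2$ and $G$ is transitive on the $t$
coordinates. Put $K=A\cap X^t$, and let $K_1$ and $Y$ be the projections
of $K$ and $G\cap K$ to the first coordinate. Then
\[
|K:G\cap K|\le |K_1:Y|\,c(Y)^{w(t)}.
\]
\end{theorem}

This one inequality handles transitive groups, nonaffine primitive groups
and imprimitive linear groups, in both parts of Theorem \ref{main}. The
idea of counting leading terms along chains comes from the work on
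generators of transitive groups by Kov\'acs and Newman \cite{KN}, Bryant,
Kov\'acs and Robinson \cite{BKR}, Lucchini, Menegazzo and Morigi
\cite{LMM}, and Tracey \cite{T}. There it is applied to modules. We apply
it directly to subgroups of $X^t$, and so replace Theorem 2.3 and Lemmas
7.1, 7.2 and 7.5 of \cite{GMP}.

The second observation is that an irreducible group spans a full matrix
algebra and so cannot be small. In a primitive linear group, this lower
bound cancels both the field automorphisms and the Fitting subgroup modulo
scalars (Theorem \ref{linear}). The resulting estimate is less than the
size of the space except for eight choices of field and dimension, and one
short argument settles those.

No result of \cite{GMP} is assumed. The classification of finite simple
groups enters only through Lemma \ref{out} and inequality \eqref{degree}.

\subsection{Galois groups}

The question has its origin in field theory; see \cite[Section 1.2]{GMP}.
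Take a separable extension $E/F$ of degree $n$ and a subfield $k$ of $F$
that is algebraically closed in $E$. Let $k'$ be the algebraic closure of
$k$ in the Galois closure of $E/F$. Then $\mathrm{Gal}(k'/k)\cong A/G$,
where $A$ and $G$ are the Galois groups of that closure over $F$ and over
$Fk'$. If $Ek'/Fk'$ is a minimal extension, then $G$ is primitive of degree
$n$. Thus our argument also proves the bounds for $[k':k]$ in
\cite[Theorem 1.10]{GMP}.

\subsection{Structure of the paper}

\begin{enumerate}
\item Section \ref{S:central} proves Theorem \ref{wreath}, and Section
\ref{S:examples} recalls the extremal examples.
\item Section \ref{S:transitive} bounds the index of a transitive normal
subgroup.
\item Sections \ref{S:linear} and \ref{S:small} deal with primitive linear
groups. The eleven pairs appear in Section \ref{S:small}.
\item Sections \ref{S:primitive} and \ref{S:asymptotics} prove parts (1)
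and (2) of Theorem \ref{main}.
\end{enumerate}

\section{Basic results on central chief factors}\label{S:central}

For $N\lhd Y$ let $c_Y(N)$ be the product of the orders of the central
factors below $N$ in a chief series of $Y$ through $N$. This is well
defined by the Jordan--H\"older theorem, and it increases with $N$. If
$M\le N$ are normal in $Y$ and $[N,Y]\le M$, then $|N:M|=c_Y(N)/c_Y(M)$.

The following bound is \cite[Theorem 14.2]{GMP}, with a different proof.

\begin{lemma}\label{nilpotent}
If $Y\le\Sy_s$, then $c(Y)\le2^{s-1}$.
\end{lemma}

\begin{proof}
By Dixon \cite{D}, nilpotent subgroups of $\Sy_s$ have order at most
$2^{s-1}$. So it is enough to show that every group $Y$ has a nilpotent
subgroup of order at least $c(Y)$. Let $N$ be minimal normal in $Y$. By
induction $Y/N$ has a nilpotent subgroup $D/N$ of order at least $c(Y/N)$.
If $N$ is central, take $D$. Otherwise $c(Y)=c(Y/N)$, and we take a minimal
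supplement $D_1$ to $N$ in $D$. It is nilpotent because
$D_1\cap N\le\Phi(D_1)$.
\end{proof}

By \cite{BTK}, $\omega(p,a)$ is the largest number of points of
$\{0,\dots,p-1\}^a$ having the same coordinate sum. Thus $\omega(p,1)=1$,
$\omega(2,3)=3$, $\omega(3,3)=7$ and $\omega(2,7)=35$. An integer that does
not divide $576=2^6\cdot3^2$ is divisible by $2^7$, by $3^3$ or by a prime
$p\ge5$. Hence
\begin{equation}\label{w}
w(t)\le \frac t2,\qquad
w(t)\le \frac{3t}8\ \text{ if } t\nmid4,\qquad
w(t)\le \frac{35t}{128}\ \text{ if } t\nmid576.
\end{equation}

\begin{proof}[Proof of Theorem \ref{wreath}]
We first order the coordinates. Let $p^a$ attain the minimum in the
definition of $w(t)$, and let $P$ be a Sylow $p$-subgroup of $G$. Each
$P$-orbit has length $p^b$ for some $b\ge a$. The Sylow $p$-subgroups of
$\Sy_{p^b}$ are iterated wreath products of cyclic groups. So we may label
the orbit by $\{0,\dots,p-1\}^b$ in such a way that each $g\in P$ adds to
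the $i$th digit, modulo $p$, an amount depending only on the earlier
digits. Order each orbit lexicographically, and list the orbits one after
another.

Write $\alpha\prec\beta$ if $\alpha$ and $\beta$ are distinct points of one
orbit with $\alpha_i\le\beta_i$ for all $i$. The coordinates can be
partitioned into $w(t)$ chains for $\prec$. If $\alpha\prec\beta$ and
$g\in P$ maps $\alpha$ to $\beta$, then
\begin{equation}\label{order}
\gamma<\alpha\quad\text{implies}\quad\gamma g<\beta.
\end{equation}
This is clear if $\gamma$ lies in an earlier orbit. Otherwise let $\gamma$
first differ from $\alpha$ in digit $i$. Then $\gamma g$ agrees with
$\beta$ before digit $i$, and its $i$th digit is
$\gamma_i+\beta_i-\alpha_i<\beta_i$.

Now put $U=G\cap K$, so that $[K,G]\le U$. Let $k_\alpha$ be the component
of $k\in K$ at $\alpha$, and let $Y_\alpha$ be the projection of $U$ at
$\alpha$. The groups $Y_\alpha$ are conjugate under $G$. Suppose that
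$k_1\in Y_1$. For $g\in G$ the component of $k^g$ at $1g$ lies in $Y_{1g}$,
and $k^g\in kU$. Hence $k_\alpha\in Y_\alpha$ for all $\alpha$. This shows
that $K^*=K\cap\prod_\alpha Y_\alpha$ has index $|K_1:Y|$ in $K$. It
remains to prove that $|K^*:U|\le c(Y)^{w(t)}$.

For $J=K^*$ or $J=U$ define
\[
J[\alpha]=\{k_\alpha : k\in J,\ k_\gamma=1\text{ for all }\gamma<\alpha\}.
\]
Then $|J|=\prod_\alpha|J[\alpha]|$. Conjugation by $U$ shows that
$J[\alpha]\lhd Y_\alpha$ and that $[K^*[\alpha],Y_\alpha]\le U[\alpha]$.
Writing $c_\alpha$ for $c_{Y_\alpha}$, we obtain
\begin{equation}\label{product}
|K^*:U|=\prod_\alpha\frac{c_\alpha(K^*[\alpha])}{c_\alpha(U[\alpha])}.
\end{equation}
Let $\alpha\prec\beta$, let $g\in P$ map $\alpha$ to $\beta$, and let
$k\in K^*$ be trivial before $\beta$. By \eqref{order}, the element
$k^{-1}k^{g^{-1}}$ of $U$ is trivial before $\alpha$, and its component at
$\alpha$ is $(k_\beta)^{g^{-1}}$. Thus $K^*[\beta]^{g^{-1}}\le U[\alpha]$,
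and so $c_\beta(K^*[\beta])\le c_\alpha(U[\alpha])$. The factors of
\eqref{product} along a chain therefore telescope, and their product is at
most $c(Y)$.
\end{proof}

Let $\tau(t)$ be the largest index of a transitive normal subgroup in a
subgroup of $\Sy_t$. In Theorem \ref{wreath} we have $|A:GK|\le\tau(t)$.
Hence
\begin{equation}\label{key}
|A:G|\le\tau(t)\,h\,c(Y)^{w(t)-1}\le\tau(t)\,h^{w(t)}
\quad\text{whenever } h\ge|K_1:Y|\,c(Y).
\end{equation}
One may always take $h=|X|$.

\section{Some examples}\label{S:examples}

These examples, taken from \cite[Section 3]{GMP}, are not used in the
proofs.

\begin{example}
For $n$ prime, the translation subgroup of $\mathrm{AGL}_1(n)$ is primitive
and has index $n-1$. So an exception is needed in Theorem \ref{main}(2).
\end{example}

\begin{example}
Let $R$ be either an extraspecial group $2^{1+2a}_{\pm}$ in
$\GL_{2^a}(3)$, or the central product $C_4\circ2^{1+2a}$ in
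$\GL_{2^a}(5)$. Its normalizer modulo $R$ is $\Or^{\pm}_{2a}(2)$ or
$\Sp_{2a}(2)$ respectively. All eleven pairs arise with $R$ as a point
stabilizer of $G$.
\end{example}

\section{Normalizers of transitive groups}\label{S:transitive}

For a nonabelian simple group $L$, let $\mu=\mu(L)\ge5$ be the least index
of a proper subgroup. The next lemma is a weak form of
\cite[Lemma 7.7]{GMP}.

\begin{lemma}\label{out}
$|\Out(L)|\le3\log\mu$ and $|\Out(L)|<\mu$.
\end{lemma}

\begin{proof}
If $L$ is alternating, sporadic or the Tits group, then $|\Out(L)|\le4$.
Otherwise $L$ is of Lie type, of untwisted rank $\ell$ and with field
parameter $r=p^f$. The table of minimal degrees \cite[Table 4]{GMPS} gives
$\mu\ge r^{\ell}$. The tables in \cite[Section 5.1]{KL} give
$|\Out(L)|\le3\ell f$, except for $\mathrm{P}\Omega_8^+(r)$ with $r$ odd,
where $|\Out(L)|=24f$ and $\mu>r^6$. The first inequality follows. It
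implies the second if $\mu\ge10$. If $\mu\le9$, then $L$ is alternating,
$\PSL_2(7)$ or $\PSL_2(8)$, and $|\Out(L)|\le4$.
\end{proof}

Let $N=L^k$ be a nonabelian minimal normal subgroup of a primitive group of
degree $s$. By the O'Nan--Scott theorem \cite{LPS}, a point stabilizer in
$N$ is a direct product either of proper subgroups of the $k$ factors, or
of at most $k/2$ diagonal copies of $L$. By Lev's theorem \cite{L}, $L$ has
a proper subgroup of order at least $|L|^{1/2}$, so $|L|\ge\mu^2$. In both
cases
\begin{equation}\label{degree}
s\ge\mu^k\ge5^k.
\end{equation}

\begin{lemma}\label{socle}
If $N$ is a minimal normal subgroup of a primitive group $X\le\Sy_s$, then
$|X:N|\le\min\{s^{\log s},2^s\}$.
\end{lemma}

\begin{proof}
If $N$ is abelian, then $s=p^a$ and $|X:N|\le|\GL_a(p)|<s^a$. If $N=L^k$ is
nonabelian, then $C_X(N)$ is semiregular, and Lemma \ref{out} and
\eqref{degree} give
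\[
|X:N|\le s\,|\Out(L)|^k\,k!\le s^2k!\le s^{k+1}.
\]
Both bounds are at most $s^{\log s}$, which is at most $2^s$ for $s\ge16$.
For $s<16$ the bound is $s-1$, or $s^2$ with $s\ge5$, or one of $6$, $168$,
$48$ for $s=4$, $8$, $9$ respectively.
\end{proof}

\begin{theorem}\label{transitive}
For $t\ge2$ we have $\tau(t)\le2^t$ and
$\tau(t)\le2^{3t/8}\,t^{2+2\log t}$.
\end{theorem}

\begin{proof}
Let $G\lhd A\le\Sy_t$ with $G$ transitive. If $A$ is primitive, apply Lemma
\ref{socle}. Otherwise take $u\ge2$ minimal blocks of size $s\ge2$. Then
$A\le X\wr\Sy_u$, where $X$ is the primitive group induced on a block. Use
the notation of Theorem \ref{wreath}, and put $h=|K_1:Y|\,c(Y)$.

If $Y=1$, then $K$ centralizes $G$ and is semiregular, so $h\le s$. If
$Y\ne1$, then $Y$ contains a minimal normal subgroup $N$ of $X$. Either
$|N|=s$, or $N$ is nonabelian and contributes nothing to $c(Y)$. So
$h\le s|X:N|$. By Lemma \ref{socle}, or by $h\le s!$ when $s\le3$, we get
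\[
h\le4^{s-1}\quad\text{and}\quad h\le s^{1+\log s}.
\]
Now \eqref{w}, \eqref{key} and induction give
$|A:G|\le2^u\,4^{(s-1)u/2}=2^t$.

For the second bound, note that $h\,c(Y)^{w(u)-1}$ is at most $h^2$ if
$u\mid4$. Otherwise it is at most $h\,2^{3(s-1)u/8}$, by Lemma
\ref{nilpotent}. Hence, by induction,
\[
|A:G|\le2^{3u/8}u^{2+2\log u}\cdot s^{2+2\log s}\,2^{3(t-u)/8}
\le2^{3t/8}\,t^{2+2\log t}.\qedhere
\]
\end{proof}

\section{Normalizers of irreducible linear groups -- The primitive case}
\label{S:linear}

In this section and the next, $V$ is a vector space of size $m$ over
$\F_p$, the group $X\le\GL(V)$ is primitive as a linear group, and
$H\lhd X$ is irreducible. Choose a maximal subfield $F$ of $\End(V)$ among
those that contain the field $\End_H(V)$ and are normalized by $X$. Put
\[
q=p^f=|F|,\qquad d=\dim_FV,\qquad X_0=C_X(F),\qquad Z=X\cap F^\times.
\]
We begin with the standard description of $X$; compare
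\cite[Theorem 9.1]{GMP}. For basic facts on components see
\cite[Section 31]{A}.

Let $N\lhd X$ with $N\le X_0$. Then $F^\times N$ is normal in the primitive
group $F^\times X$, so it is homogeneous on $V$. The span $FN$ is therefore
a simple algebra, and its center is $F$ by maximality. So $FN$ is a full
matrix algebra over $F$. In particular, \emph{if $N$ is abelian, then
$N\le Z$}.

Let $R$ be the Fitting subgroup of $X_0$, and put $W=R/Z$. Then $Z(R)=Z$.
The class of $R$ is at most $2$, since otherwise the last noncentral term
of its lower central series would be abelian. The Sylow subgroups of $W$
are elementary abelian: if one had exponent $r^j$ with $j\ge2$, the
$r^{j-1}$th powers of the $r$-elements of $R$ would generate a noncentral
abelian normal subgroup. So commutation makes $W$ an orthogonal sum of
symplectic spaces of orders $r^{2a}$, for distinct primes $r$ dividing
$q-1$. Write $|W|=e^2$. Representatives of the cosets of $Z$ in $R$ are
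eigenvectors for conjugation by $R$, with distinct characters. Hence
$FR\cong M_e(F)$.

Every $X$-invariant subgroup of $W$ is nondegenerate, because its radical
lifts to an abelian normal subgroup. So $W$ is completely reducible. If
$q\equiv3\pmod4$, then squaring defines an invariant quadratic form on the
$2$-part of $W$. The group induced by $X_0$ on $W$ thus has order at most
$\sigma=\prod_r\sigma_r$, where
\[
\sigma_r=
\begin{cases}
|\Or^-_{2a}(2)|&\text{if $r=2$ and $q\equiv3\pmod4$},\\
|\Sp_{2a}(r)|&\text{otherwise}.
\end{cases}
\]
Here we used $|\Or^+_{2a}(2)|<|\Or^-_{2a}(2)|$. Note that
$\sigma_r<r^{a(2a+1)}$.

Let $E$ be the product of the components of $X$, and let $L_1,\dots,L_k$ be
their simple quotients. Since $X/X_0$ is cyclic, $E\le X_0$ and
$FE\cong M_\delta(F)$ for some $\delta$. The span of the $i$th component is
semisimple with center $F$. So it is $M_{\delta_i}(F)$ for some
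$\delta_i\ge2$, and $L_i\le\PGL_{\delta_i}(q)$. Commuting matrix algebras
generate their tensor product, so $\delta=\prod\delta_i$ and
$e\delta\mid d$.

Put $C=C_X(E)$, $C_0=C\cap X_0$ and $T=X/EC$. Then
$|T|\le k!\prod_i|\Out(L_i)|$. An automorphism of $R$ that is trivial on
$Z$ and on $W$ is inner, because $|\mathrm{Hom}(W,Z)|\le e^2$. Also
$C_{X_0}(RE)\le R$. Hence \emph{$C_0/R$ acts faithfully on $W$}. Finally
define
\[
B=(q-1)\,\sigma\,|T|\qquad\text{and}\qquad\rho=fB/m.
\]

\begin{theorem}\label{linear}
With this notation the following hold.
\begin{enumerate}
\item $|X|\le fe^2B\,|E:Z(E)|$.
\item $E\le H$ and $|X:H|\le B$.
\item $c(Y)\le fB$ for every $Y\lhd X$.
\end{enumerate}
\end{theorem}

\begin{proof}
The span $\F_pE$ is a simple algebra, since $E$ is homogeneous on $V$. Its
center $F_0$, of degree $f_0$ over $\F_p$, lies in the center $F$ of $FE$.
Thus $FE\cong F\otimes_{F_0}\F_pE$, and $\dim\F_pE=\delta^2f_0$. As $C$
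centralizes $F_0$, we have $|C:C_0|\le f/f_0$. Therefore
\begin{equation}\label{size}
|X|=|T|\,|E:Z(E)|\,|C|\le(f/f_0)\,e^2B\,|E:Z(E)|,
\end{equation}
which gives (1).

A component outside $H$ would centralize $H$, but $\End_H(V)$ is
commutative. So $E\le H$. The span $\F_pH$ is the full centralizer of the
field $\End_H(V)\subseteq F$, whence
\begin{equation}\label{span}
\dim\F_pH\ge(df)^2/f=d^2f.
\end{equation}
It is also a sum of $|H:E|$ translates of $\F_pE$. So
$|H:E|\ge d^2f/(\delta^2f_0)\ge e^2f/f_0$, and (2) follows from
\eqref{size}.

For (3), intersect $Y$ with the series
$1\le Z\le R\le C_0\le C\le EC\le X$. The factors $Z$, $C/C_0$ and $X/EC$
contribute at most $q-1$, $f$ and $|T|$ to $c(Y)$. The factor $EC/C$
contributes nothing. Let $W_1=C_W(Y)$, a nondegenerate subgroup. By
Clifford's theorem $W$ is completely reducible for $Y$, so $R/Z$
contributes at most $|W_1|$. The group $(Y\cap C_0)R/R$ acts faithfully by
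isometries on $W_1^\perp$. Raising $a$ by $1$ multiplies $\sigma_r$ by at
least $r^2$, so these last two contributions have product at most $\sigma$.
\end{proof}

Call $X$ \emph{exceptional} if $E=1$, $d=e$, and $q$ and $d$ are as in the
following table. The last row comes from $\rho=f(q-1)\sigma/q^d$.
\[
\begin{array}{c|cccccccc}
q^d&3^2&4^3&3^4&5^4&3^8&5^8&3^{16}&5^{16}\\ \hline
\sigma&6&24&120&720&51840&1451520&394813440&47377612800\\
\rho<&1.35&3&3&5&16&15&19&2
\end{array}
\]

\begin{lemma}\label{generic}
If $X$ is not exceptional, then $B<m$, that is, $\rho<f$.
\end{lemma}

\begin{proof}
We first show that $(q-1)|T|<q^\delta$. This is clear if $E=1$. Otherwise
put $u_i=q^{\delta_i-1}$, which is at least $4$ because
$\PGL_{\delta_i}(q)$ is not solvable. The action on projective points and
Lemma \ref{out} give $|\Out(L_i)|<(q^{\delta_i}-1)/(q-1)<2u_i$. Hence
$(q-1)|\Out(L_1)|<q^{\delta_1}$, and for $i\ge2$
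\[
i\,|\Out(L_i)|<2iu_i\le u_i^{\,i}
\le q^{(\delta_i-1)\delta_1\cdots\delta_{i-1}}.
\]
Multiplying these inequalities proves the claim.

Now suppose that $B\ge m$, and put $Q=q^{d/e}\ge q^\delta$. By the claim,
$\sigma>Q^{e-1}$. Since $\sum(r^a-1)\le e-1$, one of the prime power
factors $r^a$ of $e$ satisfies
\[
\sigma_r>Q^{r^a-1},\qquad\text{where } Q\ge q>r.
\]
If $r$ is odd, then $a(2a+1)>r^a-1$, so $r^a$ is $3$ or $9$. As
$|\Sp_4(3)|=51840<4^8$ and $|\Sp_2(3)|=24$, this forces $r^a=3$ and $Q=4$.

Let $r=2$. For $a\ge5$ we have $\sigma_2<2^{a(2a+1)}<5^{2^a-1}$, and also
$\sigma_2<2^{a(2a-1)+1}<3^{2^a-1}$ if $q=3$. So $a\le4$. The values in the
table, together with $|\Sp_2(2)|=6$, show that $|\Sp_{2a}(2)|<9^{2^a-1}$
and $|\Or^-_{2a}(2)|<7^{2^a-1}$. So $Q$ is $3$ or $5$.

In every case $Q=q$, whence $d=e$ and $E=1$. Also $e=r^a$, because $q-1$ is
a power of $r$. For $(q,d)=(5,2)$ we have $B=24<m$. The other possibilities
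are those in the table.
\end{proof}

\section{Small linear groups}\label{S:small}

We keep the notation of Section \ref{S:linear}.

\begin{theorem}\label{small}
If $|X:H|\ge m$, then $(m,X/H)$ is one of the eleven pairs in Theorem
\ref{main}.
\end{theorem}

\begin{proof}
By Theorem \ref{linear} and Lemma \ref{generic}, $X$ is exceptional. In
particular $C_0=X_0$, and $R$ has prime power order. Put $H_0=H\cap X_0$.
By \eqref{span}, $|H_0|\ge d^2>|Z|$. If $H\cap R\le Z$, then $H_0$
centralizes $W$, so $H_0\le H\cap R\le Z$, a contradiction. Hence the
normal subgroup $H\cap R$ is not contained in $Z$, and so it is nonabelian.

If $q=4$, this gives $|H|\ge27$ and $|X:H|\le1296/27<64$. So $q$ is $3$ or
$5$, $X=X_0$, and $-1\in H$. Now \eqref{span} gives $|H|\ge2d^2$.

Write $d=2^a$. Let $\Gamma$ be the group $\Or^{\pm}_{2a}(2)$ of the
quadratic form on $W$ if $q=3$, and let $\Gamma=\Sp_{2a}(2)$ if $q=5$. Then
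$S=X/R$ is a subgroup of $\Gamma$, and
\[
m\le|X:H|\le(q-1)|S|/2,\qquad\text{so}\qquad|\Gamma:S|\le\rho/2.
\]
By the table, $m$ is not $3^2$ or $5^{16}$, and $|\Gamma:S|$ is at most
$2$, $7$, $9$ for $d=4$, $8$, $16$ respectively. Also
$\Gamma\ne\Or_4^+(2)$, since $72<81$. In the remaining cases $\Gamma$ is
almost simple. Its socle $\Gamma'$ has index at most $2$, is irreducible on
$W$, and has order greater than $2!$, $7!$, $9!$ respectively. Therefore
$\Gamma'\le S$, and so $(H\cap R)Z=R$.

If $q=5$ and $H\cap Z=\{\pm1\}$, then squaring in $H\cap R$ defines an
$S$-invariant quadratic form on $W$. This is impossible, as
$|\Gamma'|>|\Or^{\pm}_{2a}(2)|$. So $Z\le H$ for both values of $q$, and
hence $R\le H$. The normal subgroup $H/R$ of $S$ has index greater than
$2$, so it is trivial. Thus $X/H$ is $\Gamma$ or $\Gamma'$. Discarding
$\Omega_4^-(2)$ and $\Sp_4(2)'$, of orders $60<3^4$ and $360<5^4$, leaves
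the eleven pairs.
\end{proof}

\section{Normalizers of primitive groups}\label{S:primitive}

We now prove part (1) of Theorem \ref{main}. Let $G\lhd A\le\Sy_n$ with $G$
primitive. There are three cases. In the first and the third we shall write
$n=m^t$ and find numbers $h\ge\kappa\ge1$ such that, if $t\ge2$,
\begin{equation}\label{reduction}
|A:G|\le\tau(t)\,h\,\kappa^{w(t)-1}.
\end{equation}

\medskip\noindent\emph{Case 1: $G$ is not affine.}
Let $N=L^t$ be a minimal normal subgroup of $G$, and put $A_1=N_A(N)$. A
primitive group has at most two minimal normal subgroups, and if it has
two, they are regular. So either $A_1=A$, or $|A:A_1|=2$ and $n=|L|^t$. Put
$m=n^{1/t}$ and $h=\kappa=|A:A_1|\,|\Out(L)|$. By \eqref{degree}, Lemma
\ref{out} and the inequality $2\mu\le|L|$, we have $m\ge5$ and $h<m$.

The semiregular group $D=C_A(N)$ lies in $G$. Indeed, either $D\cap G$ is
transitive and so equals $D$, or $D\cap G=1$ and $D\le C_{\Sy_n}(G)=1$.
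Moreover $A_1/ND$ embeds in $\Out(L)\wr\Sy_t$, and $G$ is transitive on the
coordinates. If $t=1$, then $|A:G|\le h<n$. If $t\ge2$, then \eqref{key}
gives \eqref{reduction}.

\medskip
When $G$ is affine, its socle $V$ is normal in $A$. Passing to point
stabilizers, we may assume that $G\lhd A\le\GL(V)$, where $|V|=n$ and $G$
is irreducible.

\medskip\noindent\emph{Case 2: $A$ is a primitive linear group.}
Here part (1) is Theorem \ref{small}.

\medskip\noindent\emph{Case 3: $A$ is an imprimitive linear group.}
Let $A$ preserve $V=V_1\oplus\dots\oplus V_t$ with $t\ge2$ maximal, and put
$m=|V_1|$. The summands are permuted transitively by $G$. We have $m\ge3$,
since otherwise $G$ would fix the sum of the nonzero vectors of the $V_i$.
Let $X$ and $H$ be the groups induced on $V_1$ by its stabilizers in $A$
and $G$. Then $X$ is primitive, $H\lhd X$ is irreducible, and
$A\le X\wr\Sy_t$. We use the notation of Theorem \ref{wreath}, and that of
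Section \ref{S:linear} for the action on $V_1$.

Let $E_1$ be the product of the components of $X$ that lie in $K_1$, and
$E_2$ the product of the others. Since $E\le H$, we have
$E_1\le[K_1,H]\le Y$, and so $c(Y)\le|Y|/|E_1:Z(E_1)|$. Since $E_2$
centralizes $K_1$, we have $|X:K_1|\ge|E_2:Z(E_2)|$. By Theorem
\ref{linear},
\[
|K_1:Y|\,c(Y)\le|X|/|E:Z(E)|\le fe^2B.
\]
So \eqref{reduction} holds with $h=fe^2B=e^2\rho m$ and
$\kappa=c(Y)\le h/e^2$.

\medskip
We claim that in Cases 1 and 3
\begin{equation}\label{three}
h<m^2,\qquad6h\kappa<m^4,\qquad h<(m/2)^{8/3}.
\end{equation}
In Case 1 this follows from $h<m$ and $m\ge5$. Consider Case 3. If $e=1$,
then $h\le f(m-1)\le\frac38m^2$ by Lemma \ref{generic}. This gives
\eqref{three} for $m\ge4$, and for $m=3$ we have $h\le2$. If $e>1$, then
$q\ge3$, $m\ge q^e\ge9$ and $\kappa\le h/4$, so it suffices to show that
$h\le\frac35m^2$, or $e^2\rho\le\frac35m$. For exceptional $X$ this is seen
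from the table. Otherwise $e^2\rho<fe^2\le q^e/2$. The claim is proved.

Now apply \eqref{reduction} and \eqref{three}. If $t=2$, then
$|A:G|\le h<n$. If $t=4$, then $\tau(t)\le6$ and $|A:G|\le6h\kappa<n$. For
all other $t\ge2$, \eqref{w} and Theorem \ref{transitive} give
$|A:G|\le(2h^{3/8})^t<n$. Part (1) of Theorem \ref{main} follows.

\section{Asymptotics}\label{S:asymptotics}

For part (2) we need three more estimates for primitive linear groups.

\begin{lemma}\label{estimates}
In the notation of Section \ref{S:linear} the following hold.
\begin{enumerate}
\item If $m\ge3$ and $Y\lhd X$, then $c(Y)\le m^{1.7}/2.6$.
\item If $m>2^{24}$, then $fB\le m^{6/5}$.
\item If $m\ge2^{3500}$, then $fe^2B\le qm^{1/6}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Since $c(Y)\le\rho m$, it is enough to have $\rho\le m^{0.7}/2.6$. For
exceptional $X$ this holds by the table. Otherwise $\rho<f$, and
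$f\le p^{0.7fd}/2.6$ unless $d=1$ and $m\in\{3,4,8,9,16,32\}$. In these six
cases $X\le\GammaL_1(m)$. For $m=3$ and $m=9$ the orders $2$ and $16$ of
$\GammaL_1(m)$ satisfy the bound. For $m=4$, $8$, $16$, $32$, no nontrivial
field automorphism centralizes the subgroup of $F^\times$ of prime order
$r=3$, $7$, $5$, $31$ respectively. So either $Y\le F^\times$ or
$c(Y)\le f(m-1)/r$. As $r>f$, both give $c(Y)<m\le m^{1.7}/2.6$.

(2) Either $\rho<f\le\log m$ or $\rho<19$. So $\rho\le m^{1/5}$.

(3) Put $x=\log\log m$. Then $fd\le2^x$ and $k\le x$, and so
\[
fe^2\le2^{2x},\qquad
\sigma\le e^{2\log e+1}\le2^{x(2x+1)},\qquad
|T|\le(3x\,2^x)^x,
\]
the last by Lemma \ref{out}. For $2^x\ge3500$ the logarithm of the product
of these three bounds is at most $4x^2$, and $4x^2\le2^x/6$.
\end{proof}

Let $\lambda=\log n\ge14000$. We return to the three cases of Section
\ref{S:primitive}. In Case 1 with $t=1$, Lemma \ref{out} gives
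$|A:G|\le6\lambda$.

In Case 2 we have $X=A$, $m=n$ and $|A:G|\le B$. If $d=1$, then
$A\le\GammaL_1(n)$, which is the exception allowed in the theorem. If
$d\ge3$, then $B\le n^{1/2}$ by Lemma \ref{estimates}(3). Let $d=2$. If
$E=1$, then $B\le6(q-1)$. Otherwise $e=k=1$ and $L_1\le\PGL_2(q)$. By
Dickson's theorem \cite[II.8.27]{H}, $L_1$ is $\mathrm{A}_5$ or $\PSL_2$
over a subfield of $F$. So $|T|\le2f$ and
$B\le2f(q-1)<n^{1/2}\lambda$.

There remain Cases 1 and 3 with $t\ge2$. In both, $\kappa\le m^{1.7}/2.6$,
by Lemma \ref{estimates}(1) or because $\kappa<m$ and $m\ge5$.

\medskip\noindent\emph{Suppose that $t>576$.}\footnote{This range includes
the groups with small summands. The corresponding step in Section 15 of the
arXiv version of \cite{GMP} uses, in the notation there,
$a(A_1)^{3t/8}\le n^{7/16}$ for $t\le2^{729}$. That inequality needs large
summands; it fails for $A_1=\GL_2(3)$.}
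Since $t\le\lambda$ and $2(1+\log\lambda)\log\lambda\le0.03\lambda$,
Theorem \ref{transitive} gives $\tau(t)\le2^{3t/8}n^{0.03}$. By
\eqref{three}, $h<n^{2/t}<n^{0.004}$. Finally $2^{3/8}<2.6^{35/128}$, so
$2^{3/8}\kappa^{35/128}\le m^{0.465}$. Now \eqref{w} and \eqref{reduction}
yield
\[
|A:G|\le n^{0.03+0.004+0.465}<n^{1/2}.
\]

\noindent\emph{Suppose that $t\le576$ and $t\ne2,4$.}
Then $m>2^{24}$, so $\tau(t)\le2^t<n^{1/24}$. We have $\kappa\le m^{6/5}$
and $h\le\lambda^2m^{6/5}$. This is clear in Case 1, and in Case 3 it
follows from Lemma \ref{estimates}(2) and $e\le\lambda$. Since
$w(t)\le3t/8$, we obtain
\[
|A:G|\le\lambda^2\,n^{1/24+9/20}=\lambda^2\,n^{1/2-1/120}<n^{1/2}.
\]

\noindent\emph{Suppose that $t=2$ or $t=4$.}
Then $m\ge2^{3500}$ and $|A:G|\le6h^{t/2}$, so we are done if $h\le m$.
This holds in Case 1, and by Lemma \ref{estimates}(3) it holds in Case 3
when $d\ge2$. So let $d=1$. If $t=2$, then
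$|A:G|\le h=f(m-1)<n^{1/2}\lambda$.

If $t=4$, we separate the odd part, as is done in \cite[Section 15]{GMP}.
Let $Z_0$ be the largest subgroup of odd order in the cyclic group $Z$, and
put $M=K\cap Z_0^4$. A Sylow $2$-subgroup $P$ of $G$ is transitive on the
four summands, so $|C_M(P)|\le|Z_0|$. By coprime action $M=[M,P]\,C_M(P)$,
and $[M,P]\le G$. Hence $|GM:G|\le|Z_0|$. Applying \eqref{key} to
$A/M\le(X/Z_0)\wr\Sy_4$, we get
\[
|A:G|\le6\,|Z_0|\,|X:Z_0|^2\le6f^2m\,(m-1)_2,
\]
where $(m-1)_2$ is the $2$-part of $m-1$. If $f\le2$, this is at most
$24m^2$. If $f\ge3$, then $(m-1)_2\le fp^2\le fm^{2/3}$, and
$|A:G|\le6f^3m^{5/3}<m^2$. Either way $|A:G|<n^{1/2}\lambda$, and Theorem
\ref{main} is proved.

\end{document}
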